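# Homomorphisms from topological groups to inverse limits: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conner, Corson and Kent give conditions under which an abstract homomorphism from a topological group to an inverse limit of groups of finite exponent has continuum many commuting values, one of them of infinite order. We give a one-page proof for completely metrizable and for locally compact domains. The homomorphism becomes continuous on a space of solutions of one fixed system of equations, and a standard Cantor–Baire argument finishes the proof. The theorem was also stated for all locally countably compact domains. We show that this clause is false, and our proof covers a corrected form of it.

## 1. Introduction

Throughout, $\mathcal G$ is a Hausdorff topological group and $G$ is a subgroup of finite index, not necessarily closed. The group $L=\varprojlim H_n$ is the limit of an inverse sequence of groups, with projections $\pi_n$. We are given an abstract homomorphism $\phi\colon G\to L$ and a subset $X\subseteq G$, and we write $\phi_n=\pi_n\circ\phi$. The hypotheses are as follows.

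* **(H1)** For each $n$ there is $N_n\in\mathbb N$ such that every element of $\phi_n(G)$ has order at most $N_n$.
* **(H2)** The elements of $\phi(X)$ commute.
* **(H3)** For each neighbourhood $U$ of $1$ in $\mathcal G$, the orders (finite or infinite) of the elements of $\phi(X\cap U)$ have no finite upper bound.

### The previous result

The main theorem of Conner, Corson and Kent [3, Theorem 3] asserts the following.

> Assume (H1)–(H3), and let $\mathcal G$ be completely metrizable or locally countably compact. Then for every neighbourhood $V$ of $1$ there is a set $Z\subseteq V\cap G$ of cardinality $2^{\aleph_0}$ such that $\phi$ is injective on $Z$, $\phi(Z)$ generates an abelian group, and $\phi(Z)$ contains an element of infinite order.

They deduce that every homomorphism from a Polish group to a countable torsion-free residually finite group has open kernel. They also deduce that Grigorchuk's group is a quotient of a nonprincipal ultraproduct if and only if there is a measurable cardinal. I know of no proof of the theorem other than theirs.

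### What is new

The main contribution is a short, self-contained proof of the following.

**Theorem 1.** *Assume* (H1)–(H3), *and suppose that either*

* **(a)** *$\mathcal G$ is completely metrizable, or*
* **(b)** *$1$ has a neighbourhood $C$ in $\mathcal G$ whose Cartesian power $C^{\mathbb N}$ is countably compact.*

*Then for every neighbourhood $V$ of $1$ there is a set $Z\subseteq V\cap G$ of cardinality $2^{\aleph_0}$ such that $\phi$ is injective on $Z$, $\phi(Z)$ generates an abelian group, and every element of $\phi(Z)$ has infinite order.*

Condition (b) holds for all locally compact groups and all locally sequentially compact groups, since compactness and sequential compactness pass to countable products.

The conclusion is slightly stronger than in [3], and case (a) has exactly the hypotheses of [3]. Condition (b), however, is more restrictive than local countable compactness. Some restriction is unavoidable, because **the statement in [3] is false for general countably compact groups.** Section 3 shows that any nontrivial countably compact free abelian group is a counterexample. Such groups exist under the continuum hypothesis by a theorem of Tkachenko [7], and in ZFC by a recent preprint of Trianon Fraga and Rodrigues [9].

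Like [3], we use nested equations $y_n=x_ny_{n+1}^{k_n}$. This device goes back to Higman [5] and Dudley [4]; see also [2]. The identity (3) below is also used in [3]. The new idea is to fix the exponents in advance and work with a topological space of solutions, instead of constructing particular solutions by estimates.

## 2. Proof of Theorem 1

We first record the textbook Cantor-scheme argument (cf. [6, §§6, 8]) in the form we need.

**Lemma 2.** *Let $Y$ be a nonempty closed subset of $M\times K$, where $M$ is a complete metric space and $K$ is regular and countably compact. Let $f$ be a continuous map from $Y$ to a Hausdorff topological group. Suppose that for each $m\ge1$ the map $p\mapsto f(p)^m$ is nonconstant on every nonempty open subset of $Y$. Then $f(Y)$ contains $2^{\aleph_0}$ elements of infinite order.*

*Proof.* We choose nonempty open sets $\Omega_s\subseteq Y$ indexed by finite binary strings, starting with $\Omega_\emptyset=Y$. Let $s$ have length $m-1$. The open set $\{p\in\Omega_s: f(p)^m\neq1\}$ is nonempty, so it contains two points at which $f$ takes different values. Take open neighbourhoods $\Omega_{s0},\Omega_{s1}$ of these points whose closures lie in that set, have disjoint images under $f$, and project to sets of diameter less than $1/m$ in $M$.

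Given $\sigma\in2^{\mathbb N}$, pick $(a_m,b_m)\in\Omega_{\sigma|m}$ for each $m$. Then $(a_m)$ has a limit $a$ and $(b_m)$ has a cluster point $b$, so $p_\sigma=(a,b)$ lies in every $\overline{\Omega_{\sigma|m}}$. By construction, the elements $f(p_\sigma)$ are distinct and have infinite order. ∎

*Proof of Theorem 1.* We may assume that $1\in X$. Give $X$ and each $H_n$ the **discrete** topology, and give $L$ the inverse limit topology. Put
$$k_n=[\mathcal G:G]!\;N_n!,\qquad e_n=k_0\cdots k_{n-1}\quad(e_0=1).$$
Every $[\mathcal G:G]!$-th power in $\mathcal G$ lies in $G$, so (H1) gives
$$g^{k_n}\in\ker\phi_n\subseteq G\qquad\text{for all }g\in\mathcal G. \tag{1}$$
Choose an open neighbourhood $W$ of $1$ with $\overline W\subseteq V$, and in case (b) also with $\overline W\subseteq C$.

Call $(x,y)\in X^{\mathbb N}\times\mathcal G^{\mathbb N}$ a *solution* if
$$y_n=x_n\,y_{n+1}^{k_n}\qquad\text{for all }n. \tag{2}$$
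The solutions form a closed set, and by (1) they have all $y_n\in G$. Let $D$ be the set of solutions such that $y_n\in W$ for all $n$, and $x_n=y_n=1$ for all large $n$. It contains the trivial solution. Define
$$Y=\overline D,\qquad f\colon Y\to L,\quad f(x,y)=\phi(y_0).$$
Then $f(Y)\subseteq\phi(V\cap G)$.

The set $Y$ is closed in $X^{\mathbb N}\times\overline W^{\,\mathbb N}$, and this product has the form $M\times K$ required in Lemma 2. In case (a) it is completely metrizable, and we take $K$ to be a point. In case (b) we take $M=X^{\mathbb N}$ and $K=\overline W^{\,\mathbb N}$.

**Step 1: $f$ is continuous and its values commute.** By (1) and (2), $\phi_n(y_n)=\phi_n(x_n)$. Apply $\phi_n$ to the preceding $n$ equations of (2), substitute, and use (H2). This gives
$$\pi_n f(x,y)=\prod_{i\le n}\phi_n(x_i)^{e_i}. \tag{3}$$
The right side depends only on the discrete coordinates $x_0,\dots,x_n$, and it lies in the abelian group generated by $\phi_n(X)$. Both claims follow.

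**Step 2: for $m\geq1$, the map $p\mapsto f(p)^m$ is nonconstant on each nonempty open $\Omega\subseteq Y$.** Pick $p=(x,y)\in\Omega\cap D$ and a basic product neighbourhood $B$ of $p$ with $B\cap Y\subseteq\Omega$. Take $n$ so large that $B$ restricts only coordinates of index less than $n$, and $x_i=y_i=1$ for all $i\ge n$.

For $t\in X$, let $p_t$ be the solution obtained from $p$ by replacing both $x_n$ and $y_n$ by $t$, and then recomputing $y_{n-1},\dots,y_0$ from (2). The new $y_0,\dots,y_n$ are given by words in $t$. These words are continuous functions on $\mathcal G$ and take the old values at $t=1$. Hence there is a neighbourhood $U$ of $1$ in $\mathcal G$ such that $p_t\in B\cap D\subseteq\Omega$ for all $t\in X\cap U$.

By (H3), we can choose such a $t$ with $\phi(t)^{me_n}\ne1$. Applying (3) at every index $\ge n$ gives
$$f(p_t)^m=f(p)^m\,\phi(t)^{me_n}\neq f(p)^m.$$

**Conclusion.** By Lemma 2 and Step 1, the set $f(Y)\subseteq\phi(V\cap G)$ contains $2^{\aleph_0}$ commuting elements of infinite order. Let $Z$ consist of one preimage in $V\cap G$ of each. ∎

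## 3. Local countable compactness is not enough

Nothing in this section is used in the proof above. We quote the following result.

**Fact.** *The free abelian group of cardinality $2^{\aleph_0}$ admits a countably compact Hausdorff group topology.*

Tkachenko [7] proved this under the continuum hypothesis (CH). Trianon Fraga and Rodrigues [9, Theorem 1.1] prove it in ZFC, for every torsion-free abelian group of that cardinality.

**Proposition 3.** *Let $\mathcal G$ be a nontrivial free abelian group with a countably compact Hausdorff group topology, and put $G=X=\mathcal G$. There is a homomorphism $\phi\colon G\to\varprojlim\mathbb Z/2^n\mathbb Z$ that satisfies* (H1)–(H3) *and has countable image.*

*Proof.* Let $\phi$ be a coordinate projection of $\mathcal G$ onto $\mathbb Z$, followed by the inclusion $\mathbb Z\subseteq\varprojlim\mathbb Z/2^n\mathbb Z$. Then (H1) holds with $N_n=2^n$, and (H2) is clear.

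Suppose $\ker\phi$ contained a neighbourhood of the identity. Its cosets would then partition $\mathcal G$ into a countably infinite family of nonempty open sets, contradicting countable compactness. So every neighbourhood of the identity contains an element whose image is a nonzero integer. That image has infinite order, which proves (H3). ∎

This $\phi$ is not injective on any uncountable set, so the conclusion of [3, Theorem 3] fails. Tkachenko's published theorem therefore already shows that the locally countably compact clause has no proof in ZFC, provided ZFC is consistent. With [9], the clause is refuted in ZFC.

The example also shows that $\mathbb Z$ is not lccH-slender in the terminology of [3]. So it contradicts the locally countably compact clauses of Theorems 1 and 8 and Corollary 10 there. The two applications quoted in our introduction use only case (a) and are unaffected.

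The faulty step in [3] is the assertion that a certain decreasing chain of sets has "necessarily nonempty" intersection. Those sets are continuous images of countably compact sets. Unlike compact sets, they need not be closed. Under (b) we can keep all the unknowns $y_n$ as coordinates, and the equations then define a closed set.

Condition (b) is suggested by Tomita's theorem [8] that no Hausdorff group topology on a nontrivial free abelian group has countably compact $\mathbb N$-th power. Theorem 1 and Proposition 3 together recover that theorem.

Condition (b) is also sharp as a condition on powers. If there are $2^{\aleph_0}$ incomparable selective ultrafilters, as there are under CH, then the free abelian group of cardinality $2^{\aleph_0}$ has a Hausdorff group topology with every finite power countably compact [1]. By Proposition 3, one therefore cannot prove Theorem 1 with $C^{\mathbb N}$ replaced by all finite powers of $C$.

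## 4. Comparison with the original proof

The proof in [3] chooses four interdependent sequences by recursion: neighbourhoods, group elements, levels of the inverse system, and exponents. It does so separately for the two kinds of domain. In the metrizable case, each stage imposes a growing list of distance estimates on nested words. The element of infinite order then requires a case distinction, a further recursion, and estimates for the orders of products.

The proof in Section 2 removes these steps.

* The exponents are given by one formula, and no levels are selected.
* The distance estimates on nested words are replaced by one appeal to continuity, in Step 2.
* Both kinds of domain are handled by the same argument.
* Infinite order comes from avoiding the closed nowhere dense sets $\{p: f(p)^m=1\}$. No order of a product is estimated.

The only recursion left is the standard one in Lemma 2. Nothing from [3] is assumed, and the proof uses only elementary group theory and general topology.
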